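# LagAda: A Time-scale Adaptive Algorithm for Doubly Optimal Learning in Strongly Monotone Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Online gradient descent with stepsize $1/(\mu t)$ is *doubly optimal*. It has $O(\log T)$ regret against $\mu$-strongly convex losses. When all players of a $\mu$-strongly monotone game run it on noisy gradients, their joint action approaches the Nash equilibrium with mean squared error $O(1/T)$. Both guarantees can fail if $\mu$ is overestimated. The best known method that attempts both without knowing $\mu$ attains $O(\log^2T)$ and $O(\log^3T/T)$, and it can stall for a time exponential in a power of $1/\mu$. We propose LagAda, a *single-loop*, *uncoupled* and *parameter-agnostic* projected gradient method that attains $O(\log T)$ and $O(1/T)$ at every horizon. Its dependence on $\mu$ is optimal up to powers of $\log(1/\mu)$. Each player keeps a slow average of its own actions, which turns the unknown stepsize threshold into a *time-scale separation* that the player can adapt to alone. The analysis needs no smoothness and only second moments of the feedback.

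## 1 Introduction

Gradient methods serve two purposes in multi-agent learning. They protect an agent against arbitrary opponents, and they can lead the whole system to equilibrium when everyone uses them. In practice an agent sees only noisy gradients of its own loss. It does not know the constants of the game, which depend on the other agents' losses as well.

We study games in which $N$ players simultaneously solve

$$\min_{x^i\in\mathcal X^i}\ \ell^i(x^i,x^{-i}),\qquad i=1,\dots,N. \tag{1}$$

Write $V^i=\nabla_{x^i}\ell^i$ and $V=(V^1,\dots,V^N)$. The game is $\mu$-*strongly monotone* if $\langle V(x)-V(x'),x-x'\rangle\ge\mu\|x-x'\|^2$ for all $x,x'$. Standard examples come from Cournot competition, resource allocation and power control (Rosen, 1965; Bravo et al., 2018).

Suppose the feedback has second moment at most $G^2$. Online gradient descent (OGD) with stepsize $1/(\mu t)$ has regret $O(G^2\log T/\mu)$ against $\mu$-strongly convex losses (Hazan et al., 2007). In self-play, its last iterate has mean squared error $O(G^2/(\mu^2T))$. Neither order can be improved (Abernethy et al., 2008; Agarwal et al., 2012).

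The stepsize is fragile, however. Consider the one-player example

$$V(x)=\mu x,\qquad \mathcal X=[-1,1],\qquad x_1=1. \tag{2}$$

With stepsize $a/t$, the squared error decays like $t^{-2a\mu}$, so $a$ must exceed the unknown threshold $1/(2\mu)$ (Nemirovski et al., 2009). Players could try to tune their stepsizes from their own feedback. They would then use different, time-varying stepsizes, which breaks the usual argument based on monotonicity.

Jordan et al. (2024) posed the problem of doubly optimal learning without knowledge of $\mu$. Their algorithm, AdaOGD, draws random stepsizes of order $\mathrm{polylog}(T)/t$ independently of the feedback. It has three limitations:

- (a) Its regret bound is $O(\log^2T)$ rather than $O(\log T)$.
- (b) Its last-iterate bound is $O(\log^3T/T)$ rather than $O(1/T)$.
- (c) Its stepsizes sum to $\mathrm{polylog}(T)$, so on example (2) it makes no substantial progress until $T=\exp(\mu^{-\Omega(1)})$.

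We remove all three with LagAda (**Lag**-**Ada**ptive gradient descent). The maximum in its stepsize is loosely modeled on TiAda (Li et al., 2023), a method for nonconvex minimax optimization. There, the ratio of two stepsizes must cross an unknown threshold. TiAda reaches it by putting into one variable's stepsize a *maximum* with a quantity that monitors the other variable.

A player in (1) has only one variable, and LagAda keeps a second: a slow running average of its actions, called the *anchor*. The condition $a\gtrsim1/\mu$ then says that the action must move on a faster time scale than the anchor. We scale the action's stepsize by the maximum of a term driven by squared gradients and the *lag* between action and anchor.

Our contributions are as follows.

- We give, to our knowledge, the first algorithm with $O(\log T)$ regret and $O(1/T)$ last-iterate error that does not know $\mu$. The constants are $\widetilde O(1/\mu)$ and $\widetilde O(1/\mu^2)$, where $\widetilde O$ hides powers of $\log(1/\mu)$ and no function of $T$. Players share no information and may choose their hyper-parameters independently.
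- We show that limitation (c) is unavoidable for bounded stepsizes that ignore the feedback.
- We extend the last-iterate guarantee to games with an unknown growth exponent and to payoff-only feedback.

### 1.1 Related Work

**Stochastic approximation with unknown curvature.** Adjusting the stepsize from the trajectory goes back to Kesten (1958). Stepsizes $t^{-(1-\delta)}$ need no knowledge of $\mu$, but give the rate $t^{-(1-\delta)}$ only after about $\mu^{-1/\delta}$ rounds (Moulines and Bach, 2011). Averaging restores the rate $1/t$ under smoothness (Polyak and Juditsky, 1992). Multistage schemes adapt to $\mu$ up to logarithmic factors (Juditsky and Nesterov, 2014; Carmon and Hinder, 2022). The last two approaches concern a reported point, rather than the action played in each round.

**Universal online learning.** For a single learner, logarithmic regret with unknown curvature is well understood (van Erven and Koolen, 2016; Cutkosky and Orabona, 2018; Wang et al., 2019). Yu and Zhao (2026) also obtain regret bounds in two-player games. Summing suitable regret bounds over players controls the *time-averaged* distance to equilibrium, but not the distance at a given round. We borrow two ideas from the parameter-free literature. Centering at a running average in order to adapt to strong convexity is due to Cutkosky and Orabona (2018). Scaling a stepsize by an observed distance is the idea of DoG (Ivgi et al., 2023).

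**Last-iterate convergence in games.** The closest work is Jordan et al. (2024). Adaptive stepsizes have also been studied in cocoercive and variationally stable games (Lin et al., 2020; Hsieh et al., 2022). Recent rates under noise cover cocoercive games (Chandak et al., 2026) and monotone problems (Kim and Alacaoglu, 2026). These weaker assumptions lead to rates slower than $1/T$.

### 1.2 Notations

Norms are Euclidean, $\mathcal P_{\mathcal X}$ is the projection onto $\mathcal X$, and $\log_+=\max\{\log,0\}$. The letter $C$ denotes an absolute constant that may change between occurrences. The $\sigma$-field $\mathcal F_t$ contains everything determined before the feedback of round $t$, including $x_t$ and any loss chosen by an adversary. We write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. We drop the player index when discussing one player.

## 2 Method

Every player runs Algorithm 1 on its own action set. The hyper-parameters $\sigma$ and $r$ are arbitrary positive guesses of a gradient scale and a length scale. A round costs one gradient and one projection.

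> **Algorithm 1** LagAda
>
> **Input:** $x_1\in\mathcal X$, $\sigma>0$, $r>0$. Set $c_1=x_1$ and $R_0=r$.
>
> **For** $t=1,2,\dots$
> 1. Play $x_t$ and receive $g_t$.
> 2. $p_t=g_t/\max\{\sigma\sqrt t,\,2\|g_t\|\}$ and $\delta_t=6(\|p_t\|^2+1/t)$.
> 3. $R_t=\max\left\{\dfrac{R_{t-1}}{1+\delta_t},\ \|x_t-c_t\|,\ \dfrac r{\sqrt t}\right\}$.
> 4. $x_{t+1}=\mathcal P_{\mathcal X}(x_t-R_tp_t)$ and $c_{t+1}=c_t+\alpha_t(x_t-c_t)$, where $\alpha_t=\dfrac3{t+2}$.

This is OGD with *effective stepsize* $\eta_t=R_t/\max\{\sigma\sqrt t,2\|g_t\|\}$. The anchor $c_t$ affects the action only through line 3.

### 2.1 The Time-Scale Adaptivity of LagAda

We first show that the stepsize has to depend on the feedback.

**Proposition 1.** *Let the stepsizes $\eta_t\in[0,1]$ be deterministic, or random and independent of the feedback. Run OGD on (2) with $\mu=1$ and independent uniform $\pm1$ gradient noise, and let $S_T=\sum_{t=2}^{T+1}\mathbb Ex_t^2$. On (2) with any $\mu\in(0,1]$ and no noise, the same stepsizes give*

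$$\mathbb Ex_{T+1}\ge1-10\mu S_T.$$

Polylogarithmic regret on the first problem makes $S_T$ polylogarithmic. So does an error of $\mathrm{polylog}(t)/t$ at every round. Either guarantee therefore forces a stall of length $\exp(\mu^{-\Omega(1)})$ on the second problem.

The following intuition explains how LagAda avoids this. In rounds with $2\|g_t\|\le\sigma\sqrt t$, the two stepsizes satisfy

$$\frac{\eta_t}{\alpha_t}\ge\frac{\max\{r,\ \sqrt t\,\|x_t-c_t\|\}}{3\sigma}. \tag{3}$$

Hence either the ratio already exceeds $1/\mu$, or the lag is below $3\sigma/(\mu\sqrt t)$, which is the accuracy we aim for. Away from equilibrium, a persistent gradient increases the lag. The lag raises the stepsize, which increases the lag further. The threshold is reached after about $\log(\sigma/(\mu r))$ doublings.

Noise can also produce a large lag, so the stepsize must be able to come back down. With $v_t=\prod_{s\le t}(1+\delta_s)$, line 3 unrolls to

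$$R_t=\frac1{v_t}\,\max_{s\le t}\ v_s\max\{\|x_s-c_s\|,\ r/\sqrt s\}.$$

Thus $R_t$ is the quotient of two nondecreasing accumulators. The denominator records squared gradients, and the numerator records lags. Unlike in TiAda, the time-scale ratio can move in both directions.

## 3 Theoretical Analysis of LagAda

We analyze one player against an adversary, and then all players in self-play.

**Assumption 1 (action sets).** Each $\mathcal X^i$ is compact and convex, with diameter $D_i$.

**Assumption 2 (feedback).** $\mathbb E_t\|g_t^i\|^2\le G_i^2$ for all $i$ and $t$. We write $\bar g_t^i=\mathbb E_tg_t^i$ and $G^2=\sum_iG_i^2$.

**Remark 1.** The noise may be unbounded, depend on the history, and be correlated across players. The algorithm knows neither $G_i$ nor $D_i$.

For $\lambda>0$, define

$$L_i(\lambda)=1+\log_+\frac{\sigma_i}{\lambda r_i},\qquad Q_i(\lambda)=\frac{\left(\sigma_iL_i(\lambda)+G_i^2/\sigma_i\right)^2}{\lambda}+\lambda r_i^2. \tag{4}$$

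Let $Q=\sum_iQ_i$ and $\sigma_{\min}=\min_i\sigma_i$.

### 3.1 Adversarial Setting

Here a single player faces convex losses $f_t$, which may be chosen adaptively, and $\bar g_t\in\partial f_t(x_t)$.

**Theorem 1 (adversarial setting).** *Suppose Assumptions 1 and 2 hold and every $f_t$ is $\mu$-strongly convex. For all $\sigma,r>0$, $T\ge1$ and $u\in\mathcal X$, Algorithm 1 satisfies*

$$\mathbb E\sum_{t=1}^T\big(f_t(x_t)-f_t(u)\big)\le C\,Q(\mu)\,(1+\log T).$$

*If the losses are only convex, the left side is $O(\sqrt T\log T)$. With exact gradients, both bounds hold without the expectation, simultaneously for all $u$.*

The dependence on $T$ in the strongly convex case is optimal for every choice of $\sigma$ and $r$. For $\sigma=G$ and $r=D\le2G/\mu$, the bound is $O(G^2L^2\log T/\mu)$, where $L=1+\log_+(G/(\mu D))$.

### 3.2 Game Setting

**Assumption 3 (strong stability).** We have $\bar g_t=V(x_t)$, and there are $x^*\in\mathcal X$ and $\mu>0$ such that

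$$\langle V(x),x-x^*\rangle\ge\mu\|x-x^*\|^2\qquad\text{for all }x\in\mathcal X=\textstyle\prod_i\mathcal X^i.$$

**Remark 2.** In a $\mu$-strongly monotone game this holds at the Nash equilibrium, because $\langle V(x^*),x-x^*\rangle\ge0$. We use neither monotonicity nor continuity of $V$ beyond this assumption.

**Theorem 2 (game setting).** *Suppose Assumptions 1–3 hold, and each player runs Algorithm 1 with its own $\sigma_i,r_i>0$. For every $T\ge1$,*

$$\mathbb E\|x_{T+1}-x^*\|^2\le\frac{C\,Q(\mu)^2}{\sigma_{\min}^2\,T},\qquad \mathbb E\|c_{T+1}-x^*\|^2\le\frac{C\,Q(\mu)}{\mu T}.$$

*Moreover, $\|x_t-x^*\|^2=O(\log^2t/t)$ almost surely.*

The first bound applies to the action actually played, at every round and with no burn-in. Poor guesses $\sigma_i,r_i$ cost only polynomial factors.

For comparison with tuned OGD, take $\sigma_i=G_i=G/\sqrt N$ and $r_i=D_i$. Strong monotonicity and $\|V^i\|\le G_i$ imply $\mu D_i\le2G_i$. With $L=\max_iL_i(\mu)$, Theorem 2 gives

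$$\mathbb E\|x_{T+1}-x^*\|^2\le C\,NL^4\,\frac{G^2}{\mu^2T},\qquad \mathbb E\|c_{T+1}-x^*\|^2\le C\,L^2\,\frac{G^2}{\mu^2T}.$$

Both theorems come from one inequality, Lemma 4. It states that the same trajectory satisfies a weighted regret bound for *every* curvature $\lambda>0$, and it retains a nonnegative term that controls the final lag. The time weights are the same for all players, whatever their stepsizes. We can therefore add the players' inequalities and choose $\lambda=\mu$ in the analysis only.

**Remark 3.** We do not know whether the powers of $L$, or the factor $N$, are necessary. If only single-player regret matters, the universal methods of Section 1.1 can avoid the factor $L^2$.

## 4 Extensions

The freedom to choose $\lambda$ after the run also covers settings with no fixed modulus.

### 4.1 Unknown Growth Exponent

**Corollary 1.** *Replace the inequality in Assumption 3 by $\langle V(x),x-x^*\rangle\ge\mu\|x-x^*\|^k$ for some $k>2$. Then Algorithm 1, unchanged, satisfies*

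$$\mathbb E\|x_{T+1}-x^*\|^2=O\big(T^{-1/(k-1)}\log^4T\big).$$

The exponent is the minimax one already for convex minimization (Ramdas and Singh, 2013).

### 4.2 Payoff Feedback

Suppose $\mathcal X^i\subset\mathbb R^{n_i}$ contains the unit ball. Player $i$ draws an independent uniform unit vector $\zeta_t^i$ and plays

$$\hat x_t^i=(1-\tau_t)x_t^i+\tau_t\zeta_t^i,\qquad \tau_t=t^{-1/4}.$$

It observes a conditionally unbiased estimate $\hat\ell_t^i$ of $\ell^i(\hat x_t)$ with conditional second moment at most $B^2$. It then feeds $g_t^i=n_i\hat\ell_t^i\zeta_t^i$ to Algorithm 1. This is a rescaled one-point estimator (Flaxman et al., 2005; Bravo et al., 2018).

**Corollary 2.** *Suppose Assumption 1 holds, $V$ is $l$-Lipschitz, and the inequality in Assumption 3 holds with $\mu\le1$. Then*

$$\mathbb E\|\hat x_{T+1}-x^*\|^2=O\left(\frac{\log^4(eT/\mu)}{\mu^2\sqrt T}\right),$$

*with a constant independent of $\mu$ and $T$.*

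Up to logarithms, this matches the $T^{-1/2}$ rate obtained with known $\mu$ (Drusvyatskiy et al., 2022).

## 5 Conclusion

We showed that doubly optimal learning in strongly monotone games does not require knowledge of the modulus. The optimal orders in $T$ are retained, and the overhead in $1/\mu$ falls from exponential to polylogarithmic. The method treats the classical stepsize threshold as a time-scale separation between a player's action and its own average. It remains open whether the polylogarithmic overhead can be removed.

## References

- J. Abernethy, P. Bartlett, A. Rakhlin, A. Tewari. Optimal strategies and minimax lower bounds for online convex games. COLT, 2008.
- A. Agarwal, P. Bartlett, P. Ravikumar, M. Wainwright. Information-theoretic lower bounds on the oracle complexity of stochastic convex optimization. IEEE Trans. Inf. Theory, 2012.
- M. Bravo, D. Leslie, P. Mertikopoulos. Bandit learning in concave N-person games. NeurIPS, 2018.
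- Y. Carmon, O. Hinder. Making SGD parameter-free. COLT, 2022.
- S. Chandak, R. Tamizholi, N. Bambos. Last-iterate guarantees for learning in co-coercive games. arXiv:2604.19065, 2026.
- A. Cutkosky, F. Orabona. Black-box reductions for parameter-free online learning in Banach spaces. COLT, 2018.
- D. Drusvyatskiy, M. Fazel, L. Ratliff. Improved rates for derivative free gradient play in strongly monotone games. CDC, 2022.
- A. Flaxman, A. Kalai, H. B. McMahan. Online convex optimization in the bandit setting. SODA, 2005.
- E. Hazan, A. Agarwal, S. Kale. Logarithmic regret algorithms for online convex optimization. Machine Learning, 2007.
- Y.-G. Hsieh, K. Antonakopoulos, V. Cevher, P. Mertikopoulos. No-regret learning in games with noisy feedback. NeurIPS, 2022.
- M. Ivgi, O. Hinder, Y. Carmon. DoG is SGD's best friend. ICML, 2023.
- M. I. Jordan, T. Lin, Z. Zhou. Adaptive, doubly optimal no-regret learning in strongly monotone and exp-concave games with gradient feedback. Operations Research, 2024.
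- A. Juditsky, Y. Nesterov. Deterministic and stochastic primal-dual subgradient algorithms for uniformly convex minimization. Stochastic Systems, 2014.
- H. Kesten. Accelerated stochastic approximation. Ann. Math. Statist., 1958.
- J.-H. Kim, A. Alacaoglu. Improving the last-iterate guarantees of anytime algorithms for stochastic monotone variational inequalities. arXiv:2609.15257, 2026.
- X. Li, J. Yang, N. He. TiAda: A time-scale adaptive algorithm for nonconvex minimax optimization. ICLR, 2023.
- T. Lin, Z. Zhou, P. Mertikopoulos, M. I. Jordan. Finite-time last-iterate convergence for multi-agent learning in games. ICML, 2020.
- E. Moulines, F. Bach. Non-asymptotic analysis of stochastic approximation algorithms for machine learning. NeurIPS, 2011.
- A. Nemirovski, A. Juditsky, G. Lan, A. Shapiro. Robust stochastic approximation approach to stochastic programming. SIAM J. Optim., 2009.
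- B. Polyak, A. Juditsky. Acceleration of stochastic approximation by averaging. SIAM J. Control Optim., 1992.
- A. Ramdas, A. Singh. Optimal rates for stochastic convex optimization under Tsybakov noise condition. ICML, 2013.
- J. B. Rosen. Existence and uniqueness of equilibrium points for concave N-person games. Econometrica, 1965.
- T. van Erven, W. Koolen. MetaGrad: Multiple learning rates in online learning. NeurIPS, 2016.
- G. Wang, S. Lu, L. Zhang. Adaptivity and optimality: A universal algorithm for online convex optimization. UAI, 2019.
- H. Yu, P. Zhao. A simple and unified method for gradient-variation regret. arXiv:2610.26473, 2026.

## A Helper Lemmas

Fix one player and a comparator $u\in\mathcal X$. For points $x,c$ and $R>0$, write $y=\|x-c\|$ and $e=\|c-u\|$, and define the potential

$$h(x,c,R)=\frac{\|x-u\|^2-e^2}{2R}+\frac R4+3e\log\Big(1+\frac eR\Big).$$

**Lemma 1 (properties of the potential).**

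- (a) *If $y\le3R/2$, then $h\ge y/2$.*
- (b) *If $y\le R$, then $h\le R/4+y/2+e+3e\log(1+e/R)$.*
- (c) *If $R\le y\le3R/2$, then $\partial_Rh\le0$.*
- (d) *If $y\le R$, then $\partial_Rh\ge1/4-(y/2+4e)/R$.*

*Proof.* Put $a=y/R$, $b=e/R$ and $m=(\|x-u\|^2-e^2)/(2R^2)$. Expanding the square gives $|m-a^2/2|\le ab$. Also,

$$\frac hR=m+\frac14+3b\log(1+b),\qquad \partial_Rh=-m+\frac14-\frac{3b^2}{1+b}.$$

For $a\le3/2$ we have

$$ab-\frac{a^2}4\le\min\Big\{b^2,\frac{3b}2\Big\}\le\frac{3b^2}{1+b},$$

where the last step uses the first entry of the minimum if $b\le2$ and the second otherwise. Hence $m+3b^2/(1+b)\ge a^2/4$.

Since $\log(1+b)\ge b/(1+b)$, we get $h/R\ge(a^2+1)/4\ge a/2$, which is (a). We also get $\partial_Rh\le(1-a^2)/4$, which gives (c). For $a\le1$ we have $m\le a/2+b$. This gives (b) and, together with $b^2/(1+b)\le b$, also (d). ∎

Along the run of Algorithm 1, write

$$d_t=\|x_t-u\|,\quad e_t=\|c_t-u\|,\quad y_t=\|x_t-c_t\|,\quad \rho_t=r/\sqrt t,\quad z_t=d_t+e_t+\rho_t.$$

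These quantities are $\mathcal F_t$-measurable. Let $W_T=\sum_{t\le T}t\,d_t^2$.

**Lemma 2 (the anchor).** *For all $T\ge1$,*

$$T^2e_{T+1}^2\le3W_T\qquad\text{and}\qquad\sum_{t\le T}t\,z_t^2\le24W_T+3Tr^2.$$

*Proof.* By convexity, $(t+2)e_{t+1}^2\le(t-1)e_t^2+3d_t^2$. Multiplying by $t$ gives

$$t(t+2)e_{t+1}^2\le(t-1)(t+1)e_t^2-(t-1)e_t^2+3t\,d_t^2.$$

Summing over $t$ yields $T(T+2)e_{T+1}^2+\sum_{t\le T}(t-1)e_t^2\le3W_T$, which proves the first claim. Since $e_1=d_1$ and $t\le2(t-1)$ for $t\ge2$, we also obtain $\sum_{t\le T}t\,e_t^2\le7W_T$. The second claim follows from $z_t^2\le3(d_t^2+e_t^2+r^2/t)$. ∎

## B Proofs

### B.1 Proof of Proposition 1

Condition on the stepsizes. On the first problem, $x_{t+1}=(1-\eta_t)x_t-\eta_t\xi_t$ with $\xi_t=\pm1$, and the projection is inactive. So $m_t=\mathbb Ex_t^2\in(0,1]$ satisfies $m_1=1$ and $m_{t+1}=(1-\eta_t)^2m_t+\eta_t^2$.

If $\eta_t\le1/2$, then

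$$\log\frac{m_{t+1}}{m_t}=2\log(1-\eta_t)-\log\Big(1-\frac{\eta_t^2}{m_{t+1}}\Big)\ge-4\eta_t+\frac{\eta_t^2}{m_{t+1}}\ge\eta_t-\frac{25}4m_{t+1}.$$

If $\eta_t>1/2$, then $m_{t+1}\ge1/4$, so $\log(m_{t+1}/m_t)\ge-\log4\ge\eta_t-10m_{t+1}$.

Summing and using $m_{T+1}\le m_1$ gives $\sum_{t\le T}\eta_t\le10\sum_{t\le T}m_{t+1}$. On the second problem, step $t$ moves the iterate by at most $\mu\eta_t$. Taking the expectation over the stepsizes finishes the proof. ∎

### B.2 Intermediate Lemmas for Theorems 1 and 2

Let $w_0=1$ and $w_t=t^{3/2}$ for $t\ge1$. Define

$$h_t=h(x_t,c_t,R_{t-1}),\qquad H_t=\sigma w_{t-1}h_t,$$

$$\Lambda_t=\log(1+e_t/\rho_t),\qquad q_t=\min\Big\{\|g_t\|,\ \frac{\|g_t\|^2}{\sigma\sqrt t}\Big\}.$$

**Lemma 3 (one round).** *For every feedback sequence and every $t\ge1$, we have $H_{t+1}\ge\sigma t^{3/2}y_{t+1}/2$ and*

$$H_{t+1}-H_t+t\langle g_t,x_t-u\rangle\le30\,t\,q_tz_t+\sigma\sqrt t\,z_t\,(54+14\Lambda_t).$$

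*Proof.* We have $\|p_t\|\le1/2$, $y_t\le R_t$, and

$$x_{t+1}-c_{t+1}=(x_{t+1}-x_t)+(1-\alpha_t)(x_t-c_t).$$

Hence $y_{t+1}\le3R_t/2$, and Lemma 1(a) gives the first claim. Since $y_1=0$, the bound $y_t\le3R_{t-1}/2$ holds for all $t\ge1$. Also $\rho_t\le R_{t-1}$.

We now change the three arguments of $h$ one at a time.

**The radius.** Let $h_t^\circ=h(x_t,c_t,R_t)$. We claim that

$$h_t^\circ\le h_t-\frac{\delta_tR_t}4+\delta_t(y_t+4e_t+\rho_t). \tag{5}$$

If $R_t>R_{t-1}$, then $R_t=y_t$. Lemma 1(c) applies throughout $[R_{t-1},R_t]$, so $h_t^\circ\le h_t$, and (5) follows.

If $R_t\le R_{t-1}$, integrate Lemma 1(d) over $[R_t,R_{t-1}]$ and use $\log(R_{t-1}/R_t)\le\delta_t$. This gives

$$h_t^\circ\le h_t-\frac{R_{t-1}-R_t}4+\delta_t\Big(\frac{y_t}2+4e_t\Big).$$

Moreover, $R_{t-1}-R_t\ge\delta_t(R_t-y_t-\rho_t)$. Indeed, if the first entry attains the maximum in line 3, the left side equals $\delta_tR_t$. Otherwise the right side is nonpositive. This proves (5).

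**The action.** Nonexpansiveness of the projection gives

$$h(x_{t+1},c_t,R_t)\le h_t^\circ-\langle p_t,x_t-u\rangle+\frac{R_t\|p_t\|^2}2. \tag{6}$$

**The anchor.** We have $|e_{t+1}-e_t|\le\alpha_ty_t\le R_t$. Therefore

$$\frac{e_t^2-e_{t+1}^2}{2R_t}\le\frac{e_t\alpha_ty_t}{R_t}\le\alpha_te_t.$$

On $[0,e_t+R_t]$, the derivative of $s\mapsto s\log(1+s/R_t)$ lies between $0$ and $1+\log(2+e_t/\rho_t)\le2+\Lambda_t$. Hence

$$h_{t+1}\le h(x_{t+1},c_t,R_t)+\alpha_te_t+3\alpha_ty_t(2+\Lambda_t). \tag{7}$$

**Combining the three.** Add (6) and (7), and multiply by $w_t$. Split

$$w_th_t^\circ=w_{t-1}h_t^\circ+(w_t-w_{t-1})h_t^\circ.$$

Bound the first part by (5) and the second by Lemma 1(b). Note that $w_t/3\le w_{t-1}\le w_t$ and $w_t-w_{t-1}\le\frac32\sqrt t$. The total coefficient of $R_t$ is then

$$-\frac{w_{t-1}\delta_t}4+\frac{w_t-w_{t-1}}4+\frac{w_t\|p_t\|^2}2\le w_t\Big(-\frac{\delta_t}{12}+\frac3{8t}+\frac{\|p_t\|^2}2\Big)\le0,$$

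by the definition of $\delta_t$. Dropping this term and using $\alpha_t\le3/t$ leaves

$$\begin{aligned}w_th_{t+1}-w_{t-1}h_t+w_t\langle p_t,x_t-u\rangle\le{}&w_t\delta_t(y_t+4e_t+\rho_t)+\tfrac32\sqrt t\,\big(\tfrac{y_t}2+e_t+3e_t\Lambda_t\big)\\&+3\sqrt t\,\big(e_t+3y_t(2+\Lambda_t)\big).\end{aligned}$$

The definition of $p_t$ gives

$$\sigma\sqrt t\,\|p_t\|^2\le q_t,\qquad \|g_t-\sigma\sqrt t\,p_t\|=\max\{\|g_t\|-\sigma\sqrt t/2,\ 0\}\le q_t.$$

Consequently,

$$\sigma w_t\delta_t\le6tq_t+6\sigma\sqrt t,\qquad \sigma w_t\langle p_t,x_t-u\rangle\ge t\langle g_t,x_t-u\rangle-tq_td_t.$$

Multiply the combined inequality by $\sigma$ and use $y_t\le d_t+e_t$. The left side of the lemma is at most

$$tq_t(7d_t+30e_t+6\rho_t)+\sigma\sqrt t\,\big(25d_t+54e_t+6\rho_t+\Lambda_t(9d_t+14e_t)\big),$$

which proves the claim. ∎

Define the martingale

$$M_T=\sum_{t\le T}t\,\xi_t,\qquad \xi_t=\langle\bar g_t-g_t,\ x_t-u\rangle+30\,(q_t-\mathbb E_tq_t)\,z_t.$$

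Since $q_t\le\|g_t\|$ and $d_t\le z_t$, Assumption 2 gives

$$(\mathbb E_t\xi_t^2)^{1/2}\le31\,G\,z_t. \tag{8}$$

**Lemma 4 (all curvatures at once).** *Under Assumptions 1 and 2, almost surely, for all $T\ge1$ and all $\lambda>0$,*

$$H_{T+1}+\sum_{t\le T}t\,\langle\bar g_t,x_t-u\rangle\le\frac\lambda4W_T+C\,T\,Q(\lambda)+M_T.$$

*Proof.* Put $Z_t=\sqrt t\,z_t$. Then $Z_t\ge r$ and $\Lambda_t\le\log(Z_t/r)$. Also,

$$H_1=\sigma(r/4+3e_1\Lambda_1)\le\sigma Z_1(1+3\Lambda_1),\qquad \mathbb E_tq_t\le\frac{G^2}{\sigma\sqrt t}.$$

Summing Lemma 3 bounds the left side by $M_T+\sum_{t\le T}A_t$, where

$$A_t=\frac{30G^2}\sigma Z_t+\sigma Z_t\Big(55+17\log\frac{Z_t}r\Big).$$

Since $\log s\le\sqrt s$, we have $\log(Z_t/r)\le L(\lambda)-1+\sqrt{\lambda Z_t/\sigma}$. Let $\Gamma=\sigma L(\lambda)+G^2/\sigma$. Applying Young's inequality twice,

$$A_t\le55\,\Gamma Z_t+17\sqrt{\sigma Z_t\cdot\lambda Z_t^2}\le C\,\Gamma Z_t+\frac{\lambda Z_t^2}{200}\le\frac{C\,\Gamma^2}\lambda+\frac{\lambda Z_t^2}{100}.$$

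Lemma 2 gives $\sum_{t\le T}Z_t^2\le24W_T+3Tr^2$. Since $Q(\lambda)=\Gamma^2/\lambda+\lambda r^2$, the claim follows. ∎

### B.3 Proof of Theorem 1

Let $B_t=\sum_{s\le t}s\,(f_s(x_s)-f_s(u))$. Summation by parts gives

$$\sum_{t\le T}\big(f_t(x_t)-f_t(u)\big)=\frac{B_T}T+\sum_{t<T}\frac{B_t}{t(t+1)}. \tag{9}$$

In the strongly convex case, $f_s(x_s)-f_s(u)\le\langle\bar g_s,x_s-u\rangle-\mu d_s^2/2$. Lemma 4 with $\lambda=\mu$, together with $H_{t+1}\ge0$, gives $B_t\le CtQ(\mu)+M_t$. Substitute this into (9) and use $\mathbb EM_t=0$.

In the convex case, $W_t\le D^2t^2$, so for every $\lambda>0$,

$$B_t\le\lambda D^2t^2/4+CtQ(\lambda)+M_t.$$

Take $\lambda=\sigma(1+\log t)/(r\sqrt t)$, so that $L(\lambda)\le1+\log t$. Then $B_t\le O(t^{3/2}(1+\log t))+M_t$, and (9) gives the claim.

With exact gradients, $M_t=0$ for every $u$, so both bounds hold pathwise. ∎

### B.4 Proof of Theorem 2

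We prove a more general statement, which also yields the corollaries.

**Theorem 3 (game setting, general form).** *Suppose Assumptions 1 and 2 hold and all players run Algorithm 1. Fix $T\ge1$, $x^*\in\mathcal X$, $\lambda>0$ and constants $\epsilon_t\ge0$. Suppose that, almost surely,*

$$\langle\bar g_t,x_t-x^*\rangle\ge\lambda\|x_t-x^*\|^2-\epsilon_t\qquad\text{for all }t\le T.$$

*Let $K=Q(\lambda)+\frac1T\sum_{t\le T}t\,\epsilon_t$. Then*

$$\mathbb E\|c_{T+1}-x^*\|^2\le\frac{CK}{\lambda T},\qquad \mathbb E\|x_{T+1}-x^*\|^2\le\frac{CK^2}{\sigma_{\min}^2T}.$$

*Proof.* Apply Lemma 4 to player $i$, with comparator the $i$-th block of $x^*$, and sum over players. Let $\mathbf H$, $\mathbf W$ and $\mathbf M$ denote the sums of $H^i$, $W^i$ and $M^i$. In particular, $\mathbf W_T=\sum_{t\le T}t\|x_t-x^*\|^2$. The hypothesis gives

$$\mathbf H_{T+1}+\frac{3\lambda}4\mathbf W_T\le CTK+\mathbf M_T. \tag{10}$$

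**The anchor.** Since $\mathbf H_{T+1}\ge0$, taking expectations yields $\mathbb E\mathbf W_T\le CTK/\lambda$. The first claim follows from Lemma 2.

**The martingale.** By (8) and the Minkowski and Cauchy–Schwarz inequalities,

$$\mathbb E_t\Big(\sum_i\xi_t^i\Big)^2\le31^2G^2\sum_i(z_t^i)^2.$$

Orthogonality of martingale increments and Lemma 2 then give

$$\mathbb E\mathbf M_T^2\le31^2G^2\,T\Big(24\,\mathbb E\mathbf W_T+3T\sum_ir_i^2\Big)\le CT^2K\,\frac{G^2}\lambda\le CT^2K^2. \tag{11}$$

Here we used $\lambda\sum_ir_i^2\le K$ and $G^2/\lambda\le K$. The latter holds because $\sigma_i+G_i^2/\sigma_i\ge2G_i$.

**The lag.** By (10), $0\le\mathbf H_{T+1}\le CTK+|\mathbf M_T|$. So (11) gives $\mathbb E\mathbf H_{T+1}^2\le CT^2K^2$. By Lemma 3,

$$\|x_{T+1}-c_{T+1}\|\le\sum_iy_{T+1}^i\le\frac{2\,\mathbf H_{T+1}}{\sigma_{\min}T^{3/2}}. \tag{12}$$

Hence $\mathbb E\|x_{T+1}-c_{T+1}\|^2\le CK^2/(\sigma_{\min}^2T)$. Finally, $K\ge\sigma_{\min}^2/\lambda$, so the anchor's error is at most of the same order. The triangle inequality proves the second claim. ∎

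The bounds in expectation in Theorem 2 are the case $\lambda=\mu$ and $\epsilon_t=0$.

In that case $K=Q(\mu)$ does not depend on $T$, and (10) and (11) hold for all $T$. Doob's inequality gives

$$\mathbb P\Big(\max_{T\le2^j}|\mathbf M_T|>j\,2^jK\Big)\le C/j^2.$$

By the Borel–Cantelli lemma, $\mathbf M_T=O(T\log T)$ almost surely. Substituting into (10), and then using (12) and Lemma 2, gives the almost sure rate. ∎

### B.5 Proofs of the Corollaries

**Corollary 1.** For all $d\ge0$ and $s>0$, we have $d^k\ge s^{k-2}d^2-s^k$. Take $s=T^{-1/(2(k-1))}$, and apply Theorem 3 with $\lambda=\mu s^{k-2}$ and $\epsilon_t=\mu s^k$. Then

$$K=O\big(T^{(k-2)/(2(k-1))}\log^2T\big),$$

so $K^2/T=O(T^{-1/(k-1)}\log^4T)$. ∎

**Corollary 2.** Assumption 2 holds with $G_i=n_iB$. By the divergence theorem,

$$\bar g_t^i=\tau_t\,\mathbb E_tV^i\big((1-\tau_t)x_t+\tau_t\omega\big),$$

where $\omega^i$ is uniform in the unit ball and $\omega^j=\zeta_t^j$ for $j\ne i$. Let $D$ be the diameter of $\mathcal X$. Since $\omega\in\mathcal X$,

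$$\|\bar g_t/\tau_t-V(x_t)\|\le\beta\tau_t,\qquad \beta=\sqrt N\,lD.$$

Young's inequality now gives

$$\langle\bar g_t,x_t-x^*\rangle\ge\frac{\mu\tau_t}2\|x_t-x^*\|^2-\frac{\beta^2\tau_t^3}{2\mu}.$$

Apply Theorem 3 with $\lambda=\mu T^{-1/4}/2$ and $\epsilon_t=\beta^2t^{-3/4}/(2\mu)$. Then

$$K=O\big(T^{1/4}\log^2(eT/\mu)/\mu\big).$$

This gives the stated bound for $x_{T+1}$. It also holds for the played point, because $\|\hat x_{T+1}-x_{T+1}\|\le DT^{-1/4}$. ∎
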